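\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\head}[1]{\par\vspace{2mm}\noindent\textbf{#1}}
\newcommand{\pf}{\par\vspace{2mm}\noindent\underline{Proof:} }
\newcommand{\bul}{\par\noindent$\bullet$ }
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sol}{\mathrm{Sol}}

\begin{document}

\begin{center}{\Large\textbf{Covariant field equations for every unitary irreducible representation of the Poincar\'e group}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

The Bargmann--Wigner programme is completed for all unitary irreducible representations of the Poincar\'e group in every spacetime dimension $D\geqslant4$, whatever the sign of the mass-squared. In particular, explicit equations are obtained for the tachyons of the principal, complementary, exceptional and discrete series, with arbitrary mixed symmetry and with integer or half-integer spin. In each case the field takes values in a single unitary irreducible representation of the Lorentz group, and it obeys at most five covariant equations of order at most two in the spacetime derivatives. The condition of positive energy is replaced by a condition of positive frequency along a null direction, which remains invariant for space-like momenta. It is then proved that the solutions carry the prescribed representation exactly once, and nothing else. Massive, infinite-spin and tachyonic particles are treated together, because a momentum turns an open part of the celestial sphere into a space of constant curvature equal to the mass-squared. Finally, for each of these particles, all the generic principal-series multiplets that can describe it are determined.

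\tableofcontents

\section{Group-theoretical preliminaries}

The method of induced representations is assumed to be known, in the form presented by Bekaert and Boulanger \cite{BB}. This section fixes the notation and states the classical results that will be used. The field equations, the main theorem and the comparison with earlier work are found in Section \ref{equations}.

\subsection{Momenta and little groups}

The metric is mostly plus, $D\geqslant4$, and
$$n=D-2\,,\qquad r=\lfloor n/2\rfloor\,.$$
The connected group $Spin(D-1,1)$ is denoted by $G$, and ``Poincar\'e group'' means $\mathbb R^D\rtimes G$. The Lie algebra of $G$ consists of bivectors, acting by $(x\wedge y)z=(y\cdot z)x-(x\cdot z)y$. Fix two future null vectors $k,\bar k$ with $k\cdot\bar k=-1$, and an orthonormal basis $e_a$ ($a=1,\ldots,n$) of their orthogonal complement. The bivectors $J_{ab}=e_a\wedge e_b$ generate the group $K=Spin(n)$.

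Let $U$ be a unitary irreducible representation (UIR) of the Poincar\'e group with non-zero momentum and $p^2=-m^2$. \emph{The real number $m^2$ may have either sign.} When $m^2\geqslant0$ the energy is taken to be positive; the other case follows by the substitution $p\to-p$ throughout. The momentum orbit then contains
\begin{equation}
q=\bar k+\tfrac12m^2k\,.
\end{equation}
The little group $H$ of $q$ is the connected group $Spin(n+1)$, $\mathbb R^n\rtimes Spin(n)$ or $Spin(n,1)$, according as $m^2$ is positive, zero or negative. Its Lie algebra $\mathfrak h$ is spanned by the $J_{ab}$ and by
\begin{equation}
\pi_a=(\bar k-\tfrac12m^2k)\wedge e_a\,,\qquad[\pi_a,\pi_b]=-m^2J_{ab}\,.
\end{equation}
The representation $U$ is induced from a UIR $\tau$ of $H$, acting on a Hilbert space $\cH_\tau$.

\subsection{Tensors, spinors and Young diagrams}

An irreducible representation $V_\lambda$ of $K$ is called a \textsl{type}. Its highest weight obeys $\lambda_1\geqslant\ldots\geqslant\lambda_{r-1}\geqslant|\lambda_r|$, with $\lambda_r\geqslant0$ if $n$ is odd. The entries are all integers (bosons) or all half-odd integers (fermions). The Young diagram of $\lambda$ has rows of lengths $\lfloor|\lambda_i|\rfloor$, and $|\lambda|$ denotes its number of boxes. The following facts are classical; see \cite{Weyl} for tensors and \cite{VSC} for tensor-spinors.
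\begin{itemize}
\item[(T1)] The traceless tensors with the symmetry of a diagram $Y$ of at most $r$ rows carry the type $Y$. The exception is when $n=2r$ and $Y_r>0$: they then carry the two types $(Y_1,\ldots,\pm Y_r)$. If the first column has length $\ell>r$, the traceless tensors either vanish or are equivalent under $K$ to those of the diagram whose first column has length $n-\ell$.
\item[(T2)] The gamma-traceless tensor-spinors with symmetry $Y$ vanish if $Y$ has more than $r$ rows. Otherwise they carry the single type $(Y_1+\frac12,\ldots,\pm(Y_r+\frac12))$. The sign is $+$ for $n$ odd. For $n$ even the spinor index is chiral and the sign is its chirality.
\item[(T3)] Under $GL(n)$, the product of $Y$ with a row of $j$ boxes is the sum, without multiplicities, of the diagrams $Y'$ with $j$ more boxes such that $Y'_1\geqslant Y_1\geqslant Y'_2\geqslant Y_2\geqslant\ldots$
\item[(T4)] The product $\mathbb C^n\otimes V_\lambda$ is multiplicity-free. If $V_\mu$ occurs in $W\otimes V_\lambda$, then $\mu-\lambda$ is a weight of $W$. Tensors and tensor-spinors of rank $j$ contain only types with $|\mu|\leqslant j$.
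\end{itemize}
The space $V_\lambda$ is always realised as in (T1) or (T2).

\subsection{Classification}\label{classification}

For a type $\lambda$, let $\cA(\lambda)$ be the set of types $\mu$ such that $\mu_i-\lambda_i\in\mathbb Z$ and
\begin{equation}
\mu_1\geqslant\lambda_1\geqslant\mu_2\geqslant\ldots\geqslant\mu_{r-1}\geqslant\lambda_{r-1}\geqslant|\mu_r|\geqslant|\lambda_r|\,.
\end{equation}
For $r=1$ only the last inequality is meant. From now on, $\ell$ is the number of rows of the diagram of $\lambda$.

\head{Types contained in the UIRs of the little groups:} \textit{Every UIR $\tau$ of $H$ contains each type at most once. It has a lowest type $\lambda$, in terms of which its content is given by one line of the following table.}
\begin{center}\small
\begin{tabular}{|c|l|l|l|}\hline
$m^2$&UIR&Lowest type&Types $\mu$ in $\tau$\\\hline\hline
$>0$&Massive&$(*)$&$\mu\in\cA(\lambda)$, $|\mu_1|\leqslant s$\\\hline
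$0$&Helicity&any&$\mu=\lambda$\\\hline
$0$&Infinite spin&$(*)$&$\mu\in\cA(\lambda)$\\\hline
$<0$&Principal, complementary&$(*)$&$\mu\in\cA(\lambda)$\\\hline
$<0$&Exceptional&bosonic, $0\leqslant\ell<r$&$\mu\in\cA(\lambda)$, $\mu_{\ell+1}=0$\\\hline
$<0$&Discrete ($n$ even)&$\lambda_r\neq0$&$\mu\in\cA(\lambda)$, $\mu_r\lambda_r>0$\\\hline
\end{tabular}
\end{center}
\textit{In the lines marked $(*)$, the UIR is labeled by a highest weight $\sigma$ of $Spin(n-1)$ and one further number. One has $\lambda_i=|\sigma_i|$, completed for $n$ even by $\lambda_r=0$ (bosons) or $\lambda_r=\frac12$ (fermions).}

\pf A massive $\tau$ has highest weight $(s,\sigma)$. An infinite-spin $\tau$ restricts to the representation of $K$ induced from $\sigma$. These two lines follow from the branching rules of the spin groups, and the helicity line is a definition. The last three lines are the classification of the UIRs of $Spin(n,1)$, given in \cite{Bargmann} for $n=2$ and in \cite{OS} for $n\geqslant3$ (see also Section 3 of \cite{Letsios}). The trivial representation is counted as exceptional, with $\ell=0$. The limits of discrete series are counted as discrete, with $|\lambda_r|=\frac12$.\qed

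\section{Fields on the celestial sphere}

\subsection{Unitary multiplets}

Fix once and for all a real number $\nu\neq0$, and set
\begin{equation}
\Delta=\frac n2+i\nu\,.
\end{equation}
Let $a_t=\exp(t\,\bar k\wedge k)$, so that $a_tk=e^tk$, and let $N$ be the group of null rotations generated by the $k\wedge e_a$. For a finite-dimensional unitary $K$-module $V$, the \textsl{multiplet} $I(V)$ is the space of $V$-valued distributions on $G$ such that
\begin{equation}\label{induced}
\Phi(g\,\kappa\,a_t\,u)=e^{-\Delta t}\,\kappa^{-1}\Phi(g)\qquad(\kappa\in K,\ u\in N)\,.
\end{equation}
The group $G$ acts by left translations. In geometric terms, $\Phi$ is homogeneous of degree $-\Delta$ in the future null vector $\xi=gk$, and its indices refer to the frame $ge_a$. It is thus a field of conformal weight $\Delta$ on the celestial sphere $S^n$.

The square-integrable elements of $I(V_\lambda)$ carry a unitary principal series representation of $G$. It is irreducible by Bruhat's theorem, since $\nu\neq0$ (Theorem 7.2 of \cite{Knapp}). The space $I(V_\lambda)$ consists of the distribution vectors of this UIR.

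\subsection{Covariant operators}

For a bivector $B$, define the left and right derivatives
$$S(B)\Phi(g)=\frac{d}{dt}\Phi(e^{-tB}g)\Big|_{t=0}\,,\qquad R(B)\Phi(g)=\frac{d}{dt}\Phi(g\,e^{tB})\Big|_{t=0}\,.$$
The anti-Hermitian spin generators are given by $S(x\wedge y)=x^\mu y^\nu S_{\mu\nu}$. On a field $\Phi(p)$ with values in a multiplet, the quartic Casimir operator of the Poincar\'e algebra is
\begin{equation}
\cC_4=\tfrac12\,p^2S_{\mu\nu}S^{\mu\nu}-S_{\mu\rho}p^\rho\,S^{\mu\sigma}p_\sigma\,.
\end{equation}
For $D$ odd there is also the pseudo-scalar Casimir operator
\begin{equation}
\cC_\varepsilon=\varepsilon^{\mu_1\ldots\mu_D}\,p_{\mu_1}S_{\mu_2\mu_3}\cdots S_{\mu_{D-1}\mu_D}\,.
\end{equation}
The last ingredient is the operator of Siegel and Zwiebach \cite{SZ}, taken at a complex weight:
\begin{equation}
Z_\mu=S_{\mu\nu}p^\nu-\Delta\,p_\mu\,,\qquad Z(x)=x^\mu Z_\mu\,.
\end{equation}
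Its components along the frame define the \textsl{gradient}
\begin{equation}
(\cD_a\Phi)(g)=\big(Z(ge_a)\Phi\big)(g)\,.
\end{equation}
The \textsl{frequency} along $\xi$ is the invariant $\omega=-p\cdot\xi$.

\head{Covariance of the gradient:} \textit{The operator $\cD$ is linear in $p$, Lorentz covariant, and maps $I(V)$ into $I(\mathbb C^n\otimes V)$.}

\pf Only the condition (\ref{induced}) needs checking. With $p'=g^{-1}p$ one has
\begin{equation}\label{leftright}
\big(Z(gx)\Phi\big)(g)=\big(R(p'\wedge x)-\Delta\,p'\cdot x\big)\Phi(g)\,.
\end{equation}
Now $p'\cdot k=-\omega$, and $p'\wedge k$ equals $\omega\,\bar k\wedge k$ up to a generator of $N$. Hence $\big(Z(gk)\Phi\big)(g)=(-\Delta\omega+\Delta\omega)\Phi(g)=0$. Right multiplication by $N$ shifts $ge_a$ by a multiple of $gk$, so it leaves $\cD\Phi$ unchanged. Finally, $a_t$ fixes the $e_a$ and $K$ rotates them.\qed

\head{Remark:} In the chart $g=\exp(y^a\,\bar k\wedge e_a)$ one has $\xi=k+y^ae_a+\frac12y^2\bar k$ and $p'\cdot e_a=-\partial_a\omega$. Equation (\ref{leftright}) becomes
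\begin{equation}\label{flat}
\cD_a=\omega\,\partial_a+\Delta\,(\partial_a\omega)-(\partial_b\omega)\,J_{ab}\,,
\end{equation}
where $J_{ab}$ acts on $V$.

\subsection{Fixed momentum}\label{fixed}

Set $p=q$ and let $X$ be the set of future null vectors with $\omega=1$. A point $\xi\in X$ determines two future null vectors $\xi$ and $q-\frac12m^2\xi$ with scalar product $-1$. The group $G$ is transitive on such pairs, and the stabiliser of $(k,\bar k)$ is $K$. Therefore $X=H/K$. It is the sphere, the Euclidean space or the hyperbolic space of curvature $m^2$.\footnote{This is the flat model of the almost Einstein structures of \cite{Gover}, the momentum playing the role of the scale tractor.}

The part of $\Phi\in I(V)$ over the region $\omega>0$ of $S^n$ is equivalent to its restriction $\varphi=\Phi|_H$, which is a tensor(-spinor) field on $X$. The covariant derivative on $X$ is $\nabla_a=R(\pi_a)$.

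\head{Reduction to constant curvature:} \textit{At $p=q$, the operators $\cC_4$ and $\cC_\varepsilon$ represent central elements of the enveloping algebra $\mathcal U(\mathfrak h)$. On the restriction $\varphi$ of $\Phi\in I(V_\lambda)$, the covariant operators act as}
\begin{equation}\label{reduction}
\cD_a\to\nabla_a\,,\qquad\cC_4\to-\nabla_a\nabla_a+m^2c_n(\lambda)\,,\qquad\cC_\varepsilon\to E\circ\nabla\,.
\end{equation}
\textit{Here $c_n(\lambda)=\sum_i\lambda_i(\lambda_i+n-2i)$, and $E:\mathbb C^n\otimes V_\lambda\to V_\lambda$ is a $K$-map which is non-zero if $\lambda_r>0$.}

\pf For $g\in H$ one has $p'=q$ in (\ref{leftright}). Since $q\wedge e_a=\pi_a+m^2k\wedge e_a$, this gives the first formula. For $m^2>0$, the vectors $e_a$ and $(\bar k-\frac12m^2k)/m$ form an orthonormal basis of $q^\perp$. Evaluation in the rest frame yields
\begin{equation}\label{central}
\cC_4=S\big(-\pi_a\pi_a-\tfrac12m^2J_{ab}J_{ab}\big)\,,\qquad
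\cC_\varepsilon=c\;S\big(\varepsilon^{aa_1\ldots a_{2r}}\pi_aJ_{a_1a_2}\cdots J_{a_{2r-1}a_{2r}}\big)\,,
\end{equation}
with a constant $c\neq0$ independent of $m$. Both sides are polynomial in $m^2$, so these identities hold for all real $m^2$. By covariance, the two elements of $\mathcal U(\mathfrak h)$ are $H$-invariant.

For an invariant element, $S$ may be replaced by $R$ if one reverses the order of the factors and the sign of each generator. This preserves the first element and changes the second at most by a sign. Since $R(J_{ab})\varphi=-J_{ab}\varphi$, the formulae (\ref{reduction}) follow. Finally, $E(e_n\otimes\,\cdot\,)$ is a non-zero multiple of the Pfaffian Casimir operator of $\mathfrak{so}(2r)$. On the highest weight vector of $V_\lambda$, its eigenvalue is a non-zero multiple of $\prod_i(\lambda_i+r-i)$.\qed

\vspace{2mm}The two central elements act on the smooth vectors of $\tau$ as scalars, denoted by $w$ and $b$. These are the eigenvalues of $\cC_4$ and $\cC_\varepsilon$ on $U$. By unitarity $w$ is real, and $w>0$ for infinite spin.

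\head{Remark:} For $m^2\neq0$, the known values \cite{Letsios} are
$$w=m^2\big[s(s+n-1)+c_{n-1}(\sigma)\big]\,.$$
The number $s$ is the first entry of the highest weight in the massive case. It lies in $\frac{1-n}2+i\mathbb R$ for the principal series and is real for the complementary series. For the exceptional and discrete series one has $\sigma_i=\lambda_i$, with $s=-\ell$ and $s=|\lambda_r|-r$ respectively. The proofs below do not use these values.

\subsection{Directions of zero frequency}\label{boundary}

Still at $p=q$, let $\Sigma\subset S^n$ be the locus $\omega=0$. It is empty for $m^2>0$, a point for $m^2=0$, and a sphere $S^{n-1}$ for $m^2<0$. The operators degenerate there, so that solutions on $X$ might fail to extend and new solutions might be concentrated on $\Sigma$. The choice $\nu\neq0$ excludes both.\footnote{Filtering distributions by their order transverse to a closed orbit is Bruhat's method. It is used extensively for the pair $O(n+1,1)\supset O(n,1)$ in \cite{KS}.}

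\head{Extension across $\Sigma$:} \textit{Let $w$ be real, with $w\neq0$ if $m^2=0$. Consider the equation $\cC_4\Phi=w\Phi$ at $p=q$, in any multiplet $I(V)$.}
\begin{itemize}
\item[(a)] \textit{A solution supported in $\Sigma$ vanishes.}
\item[(b)] \textit{Every bounded solution $\varphi$ on $X$ extends uniquely to a solution $\Phi$ supported in $\omega\geqslant0$. The map $\varphi\mapsto\Phi$ commutes with $H$ and is continuous for the supremum norm.}
\item[(c)] \textit{If an $H$-invariant differential operator $L:I(V)\to I(V')$ annihilates $\varphi$, then it annihilates $\Phi$.}
\end{itemize}

\pf There is nothing to prove for $m^2>0$. In the other cases, the main point is the following. For each integer $d$ there is a polynomial $Q_d$, with $Q_d(w)=1$, such that $Q_d(\cC_4)$ annihilates all distributions of order at most $d$ supported in $\Sigma$.

For $m^2=0$, the $\pi_a$ generate the null rotations around the point $\Sigma$. These act trivially on the tangent space and on the fibre at that point. Hence each $S(\pi_a)$ strictly lowers the order of a distribution supported there. By (\ref{central}), one may take $Q_d(z)=(z/w)^{d+1}$.

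For $m^2<0$, the $H$-invariant function $\omega$ vanishes to first order on $\Sigma$. Let $F_j$ be the kernel of multiplication by $\omega^j$. The distributions in question lie in $F_{d+1}$. If $\Phi\in F_j$, then $\omega^{j-1}\Phi=\delta(\omega)\chi$, where $\chi$ is homogeneous of degree $j-\Delta$ on the future light-cone of $q^\perp$. The map $\Phi\mapsto\chi$ embeds $F_j/F_{j-1}$ equivariantly into a finite sum of principal series of $H$. These have weight $\Delta-j$ and are labeled by the irreducible representations $\sigma'$ of $Spin(n-1)$ contained in $V$. On each of them, $\cC_4$ is the scalar
$$m^2\big[(\Delta-j)(\Delta-j-n+1)+c_{n-1}(\sigma')\big]\,.$$
Its imaginary part is $m^2\nu(1-2j)\neq0$, so it differs from $w$. One takes for $Q_d$ the normalised polynomial with these roots, for all $\sigma'$ and $1\leqslant j\leqslant d+1$.

Distributions on $S^n$ have finite order, so (a) follows from $\Phi=Q_d(\cC_4)\Phi=0$.

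For (b), the field defined by $\varphi$ over $\omega>0$ is bounded by $\omega^{-n/2}\sup|\varphi|$ on a round section of the cone. To turn it into a distribution $\Phi_0$, subtract from each test field its Taylor polynomial transverse to $\Sigma$, of a fixed high order and with a fixed cut-off, and integrate over $\omega>0$. Then $\Phi_0$ is supported in $\omega\geqslant0$, and it depends linearly and continuously on $\varphi$. Moreover $(\cC_4-w)\Phi_0$ is supported in $\Sigma$, with order bounded by some $d$ independent of $\varphi$. Therefore $\Phi=Q_d(\cC_4)\Phi_0$ is a solution extending $\varphi$. It is unique by (a), and uniqueness implies equivariance.

For (c), the operator $L$ commutes with $\cC_4$ by (\ref{central}). Thus $L\Phi$ is a solution supported in $\Sigma$, and (a) applies in $I(V')$.\qed

\section{Relativistic field equations}\label{equations}

Bargmann and Wigner \cite{BW} asked for covariant differential equations whose solutions carry a prescribed UIR. For $m^2\geqslant0$, such equations are known in any dimension. The finite-spin cases are treated in \cite{SZ,BB} and the infinite-spin ones in \cite{BM,AG}. The case $D=3$ is covered by an appendix of \cite{BB}. For tachyons in $D\geqslant4$, the available results are partial:
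\begin{itemize}
\item Bekaert and Boulanger \cite{BB} give a recipe which presupposes ambient-space equations for the UIR of the little group on $dS_{D-2}$, for which they refer to \cite{BBB}. They write the equations for the scalar principal series.
\item Covariant actions exist for towers of symmetric tensors and tensor-spinors \cite{Metsaev1,Rivelles}, and for two-row diagrams \cite{KZ}.
\item Metsaev \cite{Metsaev2} describes the principal series with arbitrary mixed symmetry, in the light-cone gauge.
\item Basile, Joung and Oh \cite{BJO} obtain covariant classical worldline models from the coadjoint orbits, including the tachyonic ones.
\end{itemize}
The equations below cover all the series, and their solutions are determined exactly. For $m^2\geqslant0$, the new feature is that the same system applies, with one unitary irreducible multiplet.

The use of unitary multiplets goes back to Majorana \cite{Majorana}, whose equation has a reducible spectrum. In $D=4$, the space-like solutions of such equations were studied by R\"uhl \cite{Ruhl}, and infinite-component fields for infinite-spin particles by Iverson and Mack \cite{IM}. The factor $\omega^{-\Delta}$ that relates $\varphi$ to $\Phi$ is familiar from the conformal bases of \cite{PS}.

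\subsection{General procedure}

\textbf{Step 1.} Given $U$ with non-zero momentum, read off $m^2$, the Casimir eigenvalues $w$ and $b$, and the lowest type $\lambda$ of $\tau$.

\textbf{Step 2.} Take a field $\Phi(p)$ with values in the multiplet $I(V_\lambda)$. It is said to have \textsl{positive frequency} if
\begin{equation}\label{positive}
\Phi\ \mbox{ is supported in }\ \omega=-p\cdot\xi\geqslant0\,.
\end{equation}
This condition is Poincar\'e invariant for any $m^2$. For time-like momenta it is equivalent to $p^0>0$.

\textbf{Step 3.} For a massive, infinite-spin or tachyonic representation, impose
\begin{eqnarray}
(p^2+m^2)\,\Phi&=&0\,,\label{KG}\\
(\cC_4-w)\,\Phi&=&0\,,\label{PL}\\
(\cC_\varepsilon-b)\,\Phi&=&0\qquad\mbox{(only for $D$ odd)}\,,\label{eps}\\
\cD^a\Phi_{\ldots a\ldots}&=&0\,.\label{div}
\end{eqnarray}
The divergence (\ref{div}) is taken on any tensor index, and is absent if there is none. For the exceptional and discrete series, add
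\begin{equation}\label{curl}
\mathrm{curl}\,\Phi=0\quad\mbox{(bosons)}\,,\qquad\gamma^a\cD_a\Phi=0\quad\mbox{(fermions)}\,.
\end{equation}
The first condition means that the antisymmetrisation of $\cD\Phi$ over any $\ell+1$ of its indices vanishes. For $\ell=0$ it reads $\cD_a\Phi=0$. For a helicity representation, the whole system is replaced by
\begin{equation}\label{hel}
Z_\mu\Phi=0\,.
\end{equation}

\textbf{Step 4.} Let $\Sol(p)$ be the space of positive-frequency solutions at the fixed momentum $p$. A system is said to \textsl{describe $U$ exactly} if:
\begin{itemize}
\item[(i)] $\Sol(p)=0$ for every $p\neq0$ outside the orbit of $q$;
\item[(ii)] there is a continuous injective $H$-map $\iota:\cH_\tau\to\Sol(q)$ whose image contains every $K$-finite solution.
\end{itemize}
A solution is $K$-finite if it involves finitely many types. Such solutions are dense in $\Sol(q)$, because $K$ is compact. Thus (ii) says that the partial waves of the solutions are precisely the states of $\tau$.

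\head{Main theorem:} \textit{Let $D\geqslant4$ and let $\nu$ be any non-zero real number. Every single- or double-valued UIR of the Poincar\'e group with non-zero momentum is described exactly by the equations of Step 3, for a field in the unitary irreducible multiplet $I(V_\lambda)$.}

\vspace{2mm}A UIR with zero momentum is a UIR of $G$. It serves as its own multiplet, with the equation $p_\mu\Phi=0$, so that no representation is left out. The proof of the theorem occupies the next three subsections.

\subsection{Polynomial solutions}\label{polynomial}

Assume that $\tau$ is not a helicity representation. Let $\mathcal P$ be the space of polynomials $f:\mathbb R^n\to V_\lambda$ which obey the leading parts of the equations. That is, $f$ is harmonic, $E(\partial f)=0$ if $n$ is odd, and $f$ obeys (\ref{div}) and, where imposed, (\ref{curl}), with $\cD_a$ replaced by $\partial_a$.

\head{Types of the polynomial solutions:} \textit{Each type occurs at most once in $\mathcal P$. If $\tau$ is not massive, every type of $\mathcal P$ occurs in $\tau$.}

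\pf Let $Y$ be the diagram of $\lambda$. An element $f$ homogeneous of degree $j$ is equivalent to the constant tensor(-spinor) $T=\partial_{a_1}\cdots\partial_{a_j}f$. This tensor is completely traceless, because $f$ is traceless, divergenceless and harmonic. By (T3) it splits into parts $T_{Y'}$, and a given $Y'$ arises once and for one degree only. The projectors on these parts are combinations of index permutations. Hence each part is traceless, and it is gamma-traceless whenever $T$ is.

\vspace{1mm}\textit{Bosons.} Suppose first that the curl of $f$ vanishes. Then the antisymmetrisation of $T$ over any $\ell+1$ indices vanishes. Indeed, with no derivative index this follows from the shape of $Y$, with one from the curl condition, and with more from the commutation of derivatives. In that case only diagrams $Y'$ with at most $\ell$ rows contribute. There are four situations.
\bul If $\lambda_r=0$ and (\ref{curl}) is not imposed, then $Y'$ has at most $r$ rows. By (T1), only types of $\cA(\lambda)$ appear, each at most once.
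\bul For the exceptional series, the curl condition adds the restriction $\mu_{\ell+1}=0$.
\bul Let $n$ be odd and $\lambda_r>0$. By (T4), the equation $E(\partial f)=0$ says that $\partial f$ has no component of type $\lambda$. The curl of $f$ is a traceless tensor of shape $(Y_1,\ldots,Y_r,1)$, so it is of type $\lambda$ by (T1). It therefore vanishes. Hence $Y'$ has $r$ rows and one finds $\cA(\lambda)$ at most once.
\bul For the discrete series, $Y'$ has $r$ rows and could give two types $\mu$, with opposite signs of $\mu_r$. Both obey $\sum_i(|\mu_i|-|\lambda_i|)=j$. By (T4) one also has $\sum_i|\mu_i-\lambda_i|\leqslant j$. This forces $\mu_r\lambda_r>0$.

\vspace{1mm}\textit{Fermions.} Put $f'=\gamma^a\partial_af$. It is gamma-traceless, because $f$ is gamma-traceless and divergenceless. If $f'=0$, then $T$ is gamma-traceless on all its indices. By (T2), such solutions contain only types $\mu\in\cA(\lambda)$ with $\mu_r\lambda_r>0$, each at most once. There are three situations.
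\bul For the discrete series, $f'=0$ is imposed.
\bul For $n$ odd, $f'$ is a component of $\partial f$ of type $\lambda$. It vanishes since $E(\partial f)=0$.
\bul In the remaining case, $n$ is even and $\lambda_r=\frac12$. Then $f'$ has the opposite chirality, it is divergenceless, and $\gamma^a\partial_af'=0$. The kernel of the $K$-map $f\mapsto f'$ thus contributes types with $\mu_r>0$, and its image types with $\mu_r<0$. Together they give $\cA(\lambda)$ at most once.\qed

\subsection{Massive, infinite-spin and tachyonic representations}\label{mainproof}

Solutions on $X$ will be produced as matrix elements of $\tau$, and then counted through their Taylor expansions.\footnote{Both devices are standard in the realisation of representations by gradient operators. See \cite{HP} for the discrete series, following Schmid, and \cite{Orsted} for the relation with Poisson transforms.}

\vspace{2mm}\textit{Existence.} Let $\mathrm{pr}$ be the orthogonal projection of $\cH_\tau$ onto $V_\lambda$. For $v\in\cH_\tau$, define
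\begin{equation}\label{matrix}
\varphi_v(h)=\mathrm{pr}\,\tau(h^{-1})v\qquad(h\in H)\,.
\end{equation}
This is a field on $X$ bounded by $\|v\|$. The map $v\mapsto\varphi_v$ commutes with $H$, and it is injective since $\tau$ is irreducible. It suffices to check the equations for smooth vectors $v$, which are dense.

Equations (\ref{PL}) and (\ref{eps}) hold by the definition of $w$ and $b$. Next, $\nabla_a\varphi_v(h)=-\mathrm{pr}\,\tau(\pi_a)\tau(h^{-1})v$ is the image of $\tau(h^{-1})v$ under a $K$-map. Hence $\nabla\varphi_v$ has components only along types that occur in $\tau$. One now compares with the table of Subsection \ref{classification}.
\bul All types of $\tau$ obey $|\mu|\geqslant|\lambda|$, whereas the divergence has rank $|\lambda|-1$. So (\ref{div}) holds by (T4), and $\nabla\varphi_v$ is traceless.
\bul For bosons, the curl is then a traceless tensor whose diagram is that of $\lambda$ with one box added in row $\ell+1$. For the exceptional series, its types have $\mu_{\ell+1}\neq0$. For the discrete series, they have $|\mu|=|\lambda|-1$ by (T1). None of these types occurs in $\tau$.
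\bul For fermions of the discrete series, $\gamma^a\nabla_a\varphi_v$ is gamma-traceless and of opposite chirality. Its type $(\lambda_1,\ldots,-\lambda_r)$ does not occur in $\tau$.

\vspace{1mm}Thus $\varphi_v$ solves all the equations on $X$. By parts (b) and (c) of Subsection \ref{boundary}, it extends to an element $\iota(v)\in\Sol(q)$, and $\iota$ is a continuous injective $H$-map.

\vspace{2mm}\textit{Absence of other solutions.} By part (a) of Subsection \ref{boundary}, an element of $\Sol(q)$ is determined by its restriction $\varphi$ to $X$. By (\ref{reduction}), equation (\ref{PL}) is elliptic there, with analytic coefficients. So $\varphi$ is analytic on the connected space $X$, and is determined by its Taylor series at the origin of the coordinates $y\mapsto\exp(y^a\pi_a)$.

Filter the solutions by their order of vanishing at the origin. This filtration is $K$-invariant and has zero intersection. In these coordinates $K$ acts linearly, and $\nabla_a$ equals $\partial_a$ up to terms that do not lower the degree. The leading Taylor term of a solution therefore belongs to $\mathcal P$. It follows that the multiplicity of each type in $\Sol(q)$ is at most its multiplicity in $\mathcal P$.

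For $m^2\leqslant0$, Subsection \ref{polynomial} now shows that $\iota(\cH_\tau)$ exhausts all the types of $\Sol(q)$. For $m^2>0$, the space $X$ is compact, so $\Sol(q)$ is a finite sum of irreducible representations of $H$. Each summand contains $\lambda$, because evaluation at the origin is a non-zero $K$-map from it to $V_\lambda$. As $\lambda$ occurs at most once, there is only one summand. This proves (ii).

Finally, (\ref{KG}) leaves no non-zero momenta other than the orbit of $q$ and, when $m^2\geqslant0$, the orbit of $-q$. At $p=-q$, the condition (\ref{positive}) confines the support to $\Sigma$. Since $\cC_4$ is even in $p$, part (a) of Subsection \ref{boundary} gives $\Sol(-q)=0$. This proves (i).\qed

\subsection{Helicity representations}

Contracting (\ref{hel}) with $p^\mu$ gives $p^2\Phi=0$. At $p=q=\bar k$, the chart $y$ of (\ref{flat}) covers $X$. In this chart,
$$Z(\bar k)=0\,,\qquad Z(e_a)=\partial_a\,,\qquad Z(k)=-y\cdot\partial\,.$$
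The solutions on $X$ are therefore the constants. They carry $V_\lambda$, with a trivial action of the $\pi_a$, that is to say $\tau$.

Near the point $\Sigma$ one uses the analogous chart with $k$ and $\bar k$ exchanged, in which $\xi=\bar k+z^ae_a+\frac12z^2k$. There $Z(k)=z\cdot\partial_z+2\Delta$. On the derivatives of order $j$ of $\delta(z)$, this operator has the eigenvalue $2i\nu-j$, which is neither $0$ nor $1$. In particular no solution is supported at $\Sigma$. This proves (i), and shows that restriction to $X$ is injective.

As in Subsection \ref{boundary}, with $Z(k)$ in place of $\cC_4-w$, each constant extends to a distribution $\Phi$ such that $Z(k)\Phi=0$. Then $Z(e_a)\Phi$ is supported at $\Sigma$. Since $[Z(k),Z(e_a)]=Z(e_a)$, it is annihilated by $Z(k)-1$, so it vanishes. Hence $\Sol(q)\cong\tau$, which ends the proof of the main theorem.\qed

\subsection{Wave packets}

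The statement at fixed momentum implies the corresponding statement for fields.

\head{Corollary:} \textit{The Hilbert space of $U$ embeds equivariantly, with weakly dense image, into the space of positive-frequency solutions that are distributions in $p\in\mathbb R^D\setminus\{0\}$.}

\pf A state of $U$ is a function $F:G\to\cH_\tau$ with $F(gh)=\tau(h^{-1})F(g)$, square-integrable over $G/H$. Define $\Phi'(gq)=g\,\iota\big(F(g)\big)$ on the orbit of $q$. Then $\Phi=\delta(p^2+m^2)\Phi'$ is a solution, and $F\mapsto\Phi$ is injective and equivariant.

Conversely, any solution has the form $\delta(p^2+m^2)\Phi'$. On the orbit of a momentum $q'$, the equations and (\ref{positive}) say that $g\mapsto g^{-1}\Phi'(gq')$ is a distribution on $G$ with values in $\Sol(q')$. By (i), only the orbit of $q$ contributes. Convolution with an approximate identity of $G$ makes this distribution smooth. A partition of unity on $G/H$ then splits it into compactly supported functions with values in $\Sol(q)$, each defined in a local trivialisation. Convolving their values with a $K$-finite approximate identity of $K$ gives functions with values in finite-dimensional subspaces of $\iota(\cH_\tau)$, by (ii). These come from states of $U$.\qed

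\head{Examples:}
\bul For $\lambda=0$, the field is a scalar $\Phi(p,\xi)$ of degree $-\Delta$ on the cone $\xi^2=0$. Inserting $S_{\mu\nu}=\pm(\xi_\mu\partial_\nu-\xi_\nu\partial_\mu)$ in (\ref{PL}) gives
$$\Big[(p\cdot\xi)^2\,\partial_\xi\cdot\partial_\xi+2(1+i\nu)(p\cdot\xi)(p\cdot\partial_\xi)+\Delta(\Delta-n+1)\,p^2+w\Big]\Phi=0\,.$$
Together with (\ref{KG}), this single equation describes the massive symmetric tensor of rank $s$ when $m^2>0$ and $w=m^2s(s+D-3)$. For $m^2=0$ and $w>0$, it describes the simplest infinite-spin particle. For $m^2<0$ it describes a principal tachyon when $w\geqslant\frac14|m^2|(D-3)^2$, and a complementary one for smaller positive $w$. The infinite-spin limit of \cite{BM} amounts here to sending $m^2$ to zero at fixed $w$, with no rescaling of the field.

\bul For $D=4$, consider the discrete series with $|\lambda_1|=j\in\{\frac12,1,\frac32,\ldots\}$. By (\ref{flat}), in a complex coordinate $\zeta=y^1\pm iy^2$ chosen according to the sign of $\lambda_1$, the first-order equations reduce to
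$$\omega\,\partial_{\bar\zeta}\Phi+(\Delta-j)(\partial_{\bar\zeta}\omega)\,\Phi=0\,.$$
On the cap $\omega>0$, the solutions are $\omega^{j-\Delta}$ times a holomorphic $j$-differential. One recovers Bargmann's model \cite{Bargmann} of the discrete series.

\head{Remarks:}
\bul The condition (\ref{positive}) cannot be dropped for tachyons. For $D$ even, the system is invariant under $p\to-p$, so it has a second family of solutions on the cap $\omega\leqslant0$. These are the analogues of the negative-energy solutions. A similar doubling affects wave equations on the one-sheeted hyperboloid $dS_{D-2}$, as in the example of \cite{BB}, unless a further condition is imposed: each spherical harmonic obeys a second-order equation in time and therefore appears twice.
\bul The results concern free field equations. No action principle is claimed, nor any locality property of the quantised fields.

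\section{Other multiplets}

Weinberg and Distler \cite{WD} determined which massless particles can be carried by a given finite-dimensional multiplet. The same question may be asked of the unitary multiplets $I(V_\mu)$, $\nu\neq0$. The counting part of the answer is an instance of Mackey--Bruhat theory; see \cite{KS,LOY} for related branching laws. The statement below adds that every allowed embedding is cut out by field equations.

\head{Selection rule:} \textit{Let $U$ be massive, infinite-spin or tachyonic, and let $\mu$ be any type. There is a finite system of covariant differential equations for a field in $I(V_\mu)$ which describes $U$ exactly if and only if $\mu$ occurs in $\tau$. The map $\iota$ is then unique up to a factor. In particular, the multiplet of the main theorem has the smallest possible number of tensor indices.}

\pf Let $\iota$ be a continuous $H$-map from $\cH_\tau$ to the positive-frequency elements of $I(V_\mu)$. Its image obeys (\ref{PL}). By Subsection \ref{boundary}, $\iota(v)$ is determined by its restriction to $X$. By elliptic regularity, the value of this restriction at the origin is a continuous $K$-map $\cH_\tau\to V_\mu$. This map determines $\iota$ by equivariance. Since $\tau$ is multiplicity-free, necessity and uniqueness follow.

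Conversely, let $\mu$ occur in $\tau$ and define $\varphi_v$ by (\ref{matrix}), with the projection onto $V_\mu$. An element $u\otimes\alpha$ of the module $\mathcal J=\mathcal U(\mathfrak h)\otimes_{\mathcal U(\mathfrak{so}(n))}V_\mu^*$ acts on fields as the operator $\varphi\mapsto\alpha\big(R(u)\varphi\big)$. Let $\mathcal R$ be the submodule which annihilates all the $\varphi_v$. Since $\mathcal U(\mathfrak h)$ is Noetherian, $\mathcal R$ is generated by a finite-dimensional $K$-invariant subspace $\mathcal R_0$. By the Poincar\'e--Birkhoff--Witt theorem and the complete reducibility of $K$-modules, the operators of $\mathcal R_0$ assemble into a finite sum $\sum_jA_j\nabla^j$, with $K$-maps $A_j:(\mathbb C^n)^{\otimes j}\otimes V_\mu\to\mathcal R_0^*$. Impose (\ref{KG}), (\ref{PL}) and
$$\sum_jA_j\,\cD^j\,\Phi=0\,,$$
which is covariant and polynomial in $p$. By Subsection \ref{boundary}, the $\varphi_v$ extend to solutions.

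Any solution is analytic on $X$ and is annihilated by $\mathcal R$. Evaluation at the origin thus embeds $\Sol(q)$, as a $K$-module, into the dual of $\mathcal J/\mathcal R$. On the other hand, $\mathcal J/\mathcal R$ embeds into the dual of $\cH_\tau$. Indeed, an operator that kills all the $\varphi_v$ at the origin kills them everywhere, by $H$-invariance. Hence no type occurs in $\Sol(q)$ more often than in $\tau$, which gives (ii). Property (i) follows as in Subsection \ref{mainproof}.\qed

\end{document}
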